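\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\cmb}[1]{\mathsf{#1}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\KV}{\mathsf{KV}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pw}{\mathcal{P}\omega}
\newcommand{\eqv}{\dashv\vdash}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newenvironment{proof}{\noindent{\bf Proof}. }{\hfill\rule{2mm}{3mm}\medskip}
\renewcommand{\labelenumi}{\roman{enumi})}

\title{Classical Realizability over Unordered Combinatory Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that every Set-based tripos is a subtripos of the relative realizability tripos of an unordered, total and extensional combinatory algebra. The algebra and its filter depend only on two cardinals, and their subtriposes are characterized exactly. Kleene's two models and Scott's graph model are universal in the same sense. In particular, every abstract Krivine structure with at most continuum many terms comes, up to equivalence of triposes, from a subset of Kleene's second model with one fixed filter. We also prove that the topos of a tripos is a Grothendieck topos only if the tripos is localic, which answers a question of Hyland, Johnstone and Pitts, and we determine which Boolean subtoposes of the Kleene-Vesley topos are Grothendieck toposes.
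\end{abstract}

\noindent{\bf Keywords}: triposes, relative realizability, partial combinatory algebras, abstract Krivine structures, Kleene-Vesley topos.

\section*{Introduction}
Streicher \cite{Str13} associated a Boolean tripos to each abstract Krivine structure (aks). Van Oosten and Zou \cite{vOZ} then proved that each of these {\em Krivine triposes\/} is the Booleanization, with respect to a truth value $U$, of the relative realizability tripos of a filtered {\em ordered\/} pca. Their argument gained in scope when Miquel \cite{Miq1,Miq2} showed that all Set-based triposes come from implicative algebras: together with \cite[1.17]{vOZ}, this makes every tripos a subtripos of an ordered relative realizability tripos.

In these results the ordered pca is the lattice of truth values of the very tripos that is being represented. They do not say how much of classical realizability can be reached from ordinary pcas. Streicher \cite{Str17} studies one model which can, and suggests in his introduction that not all of them can.

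We prove that they all can, and that the pca and its filter may be chosen in advance. We measure a tripos by the size of a {\em basis}. Our main result, theorem~\ref{main}, says that the triposes with a basis of given size are precisely the subtriposes of a single relative realizability tripos, over the open term model of the $\lambda\beta\eta$-calculus. At the appropriate cardinalities one may use Kleene's $\K_1$ or $\K_2$, or Scott's $\Pw$, instead. So all Krivine triposes of a given size are obtained by varying $U$ alone (theorem~\ref{krivine}). It also follows that the descriptions of local operators by oracles in \cite{Kih,AB} reach every Set-based tripos.

The second subject of \cite{vOZ} is the question when a Krivine tripos is localic. A non-localic tripos might conceivably still have a localic topos. Whether inequivalent triposes can have the same localic topos was asked in \cite[p.~228]{HJP}, and left open by Frey and Streicher \cite{FS}. We show that they cannot: the topos of a non-localic tripos is never a Grothendieck topos (theorem~\ref{groth}). For one particular Krivine topos this conclusion was reached in \cite{Str17}.

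We end with the Kleene-Vesley topos. In \cite[2.12]{vOZ}, discrete sets $U$ of nonrecursive functions are shown to give non-localic triposes. We characterize the sets $U$ that give Grothendieck toposes, and replace discreteness by the weakest possible condition on the space $U$ (theorems~\ref{kvchar} and~\ref{kvtop}). Finally, one may ask whether the filter on $\K_2$ in our main theorem can be the set of {\em all\/} recursive functions. It can consist of recursive functions, but it cannot contain them all, even if only countable Krivine structures are to be represented (theorem~\ref{notkv}).

\section{Triposes, Bases and Filtered PCAs}
\subsection{Triposes}
We work in ZFC. Triposes are over Set and have a generic predicate, as in \cite{HJP}; our general reference is \cite{vO}. The topos of $P$ is $\Set[P]$. For $\phi,\psi\in P(I)$ we write the preorder as $\phi\vdash\psi$, or as ``$\phi(i)\vdash\psi(i)$ over $I$''. A predicate $\phi$ is {\em true\/} if $\top\vdash\phi$, and {\em pointwise true\/} if each of its restrictions $\phi(i)\in P(1)$ is true. The tripos is {\em nondegenerate\/} if $\bot\in P(1)$ is not true.

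Given $\tau\in P(W)$ and subsets $W_i\subseteq W$ for $i\in I$, we write $\exists w{\in}W_i.\tau(w)$ for the predicate on $I$ obtained by quantifying along the projection $\{(i,w)\mid w\in W_i\}\to I$.

We call $P$ a {\em subtripos\/} of $Q$ if there are indexed monotone maps $L:Q\to P$ and $G:P\to Q$ such that $L\dashv G$, $L$ preserves finite meets and $LG\cong\mathrm{id}$. Then $\Set[P]$ is a subtopos of $\Set[Q]$. Moreover $L$ preserves $\exists$, $G$ preserves $\forall$, and
\begin{equation}\label{frob}
G(L\phi\to\psi)\;\eqv\;\phi\to G\psi .
\end{equation}

A {\em filtered opca\/} $(A,A')$ is an ordered pca $A$ with a subset $A'$, the {\em filter}, which is closed under application and contains a choice of combinators $\cmb{k},\cmb{s}$ for $A$. As usual, $\cmb{k}a$ and $\cmb{s}ab$ are always defined. The word {\em pca\/} is reserved for the case of the discrete order. The {\em relative realizability tripos\/} $\R(A,A')$ has as predicates on $I$ the families $(X_i)_{i\in I}$ of downsets of $A$. Here $X\vdash Y$ if some $a\in A'$ satisfies $ab\in Y_i$ for all $i$ and all $b\in X_i$. This tripos is written $[-,\mathcal{D}(A,A')]$ in \cite{vOZ}.

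Every filter contains a pairing combinator $\cmb{p}$ with projections, and numerals $\bar n$. Finite sequences have codes $[a_1,\ldots,a_n]$, which lie in the filter if the $a_i$ do. There are elements of the filter which compute, up to $\leq$, the entries of a sequence, the concatenation of two sequences, and any given partial recursive function on numerals.

An implicative algebra with its separator is a filtered opca, so we can use Miquel's theorem in the following form.

\begin{theorem}[Miquel \cite{Miq1,Miq2}]\label{miquel}
For every tripos $P$ there is a filtered opca $(M,M')$, with total application and with $M'$ upwards closed, such that $P$ is equivalent to the following indexed preorder $[-,M]$. Predicates on $I$ are functions $I\to M$, and $\phi\vdash\psi$ if there is $e\in M'$ with $e\phi(i)\leq\psi(i)$ for all $i$.
\end{theorem}
In $[-,M]$, a predicate is true precisely when its values have a common lower bound in $M'$.

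\subsection{Bases}
\begin{definition}\label{basis}\em
A {\em basis\/} of a tripos $P$ is a triple $(W,W',\tau)$, with $W'\subseteq W$ and $\tau\in P(W)$, such that:
\begin{enumerate}
\item $\tau(w)$ is true for each $w\in W'$.
\item For every $\phi\in P(I)$ there are subsets $W_i\subseteq W$ such that
$$\phi(i)\;\eqv\;\exists w{\in}W_i.\tau(w)\quad\text{over }I,$$
and such that $W_i$ meets $W'$ whenever $\phi(i)$ is true.
\end{enumerate}
The basis is {\em of type\/} $(\kappa,\nu)$ if $|W|\leq\kappa$ and $|W'|\leq\nu$.
\end{definition}
Taking $\phi=\top$ shows that $W'$ is nonempty.

\begin{lemma}\label{basislemma}
\begin{enumerate}
\item Every tripos has a basis.
\item $\R(A,A')$ has the basis $(A,A',a\mapsto{\downarrow}a)$.
\item If $(W,W',\tau)$ is a basis of $Q$ and $P$ is a subtripos of $Q$, then $(W,W',L\tau)$ is a basis of $P$.
\item If $(W,W',\tau)$ is a basis of $[-,M]$, there is $m\in M'$ such that for every $e\in M'$ some $w\in W'$ satisfies $m\tau(w)\leq e$.
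\end{enumerate}
\end{lemma}
\begin{proof}
For i), let $\tau\in P(W)$ be generic and let $W'$ be the set of $w$ with $\tau(w)$ true. The $W_i$ can be taken to be singletons.

For ii), existential quantification is union, and a downset is true precisely when it meets $A'$. So for a predicate $X$ we can take $W_i=X_i$.

For iii), let $\phi\in P(I)$ and choose sets $W_i$ for $G\phi$. Applying $L$ gives $\phi(i)\eqv\exists w{\in}W_i.L\tau(w)$. The remaining conditions hold because $L$ and $G$ preserve truth.

For iv), choose sets $W_e$ ($e\in M$) for the identity predicate on $M$. Then $\tau(w)\vdash e$ over $\{(e,w)\mid w\in W_e\}$; let $m$ realize this. If $e\in M'$, then $W_e$ meets $W'$.
\end{proof}

\noindent Property iv) has the shape of Johnstone's criterion for computational density (\cite{Joh13}; see also \cite[1.23]{vOZ}). The next proposition is a variant of the known correspondence between dense applicative morphisms and geometric morphisms \cite{HvO,Hof}. We give a direct proof.

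\begin{proposition}\label{criterion}
Let $(A,A')$ be a filtered pca. A tripos $P$ is a subtripos of $\R(A,A')$ if and only if it has a basis $(A,A',E)$ such that
\begin{equation}\label{mult}
E(a)\wedge E(b)\vdash E(ab)\quad\text{over }\{(a,b)\mid ab\text{ is defined}\}.
\end{equation}
\end{proposition}
\begin{proof}
The basis of \ref{basislemma} ii) satisfies (\ref{mult}), hence so does its image under $L$. This proves the `only if' part.

For the converse, assume $P=[-,M]$ and put
$$(LX)(i)\;=\;\exists b{\in}X_i.E(b).$$
This commutes with reindexing by the Beck-Chevalley condition. For fixed $a\in A'$, $E(a)$ is true, so $E(b)\vdash E(ab)$ over the set of $b$ for which $ab$ is defined. Hence $L$ is monotone. Applying this observation to $\cmb{p}$ and the projections, and using (\ref{mult}) again, we get
\begin{equation}\label{pairs}
E(a)\wedge E(b)\;\eqv\;E(\cmb{p}ab)\quad\text{over }A\times A.
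\end{equation}
By (\ref{pairs}) and the Frobenius law, $L$ preserves binary meets. It preserves $\top$ since $E(\cmb{k})$ is true.

Take $m$ as in \ref{basislemma} iv) for the basis $(A,A',E)$, and define
$$(G\phi)_i\;=\;\{\cmb{p}ab\mid a,b\in A,\ mE(a)E(b)\leq\phi(i)\}.$$
This commutes with reindexing. We show that $LX\vdash\phi$ if and only if $X\vdash G\phi$.

If $LX\vdash\phi$, there is $e\in M'$ with $eE(b)\leq\phi(i)$ whenever $b\in X_i$. Choose $a\in A'$ with $mE(a)\leq e$. Then $\cmb{p}a\in A'$ realizes $X\vdash G\phi$. For the other direction it suffices to prove $LG\phi\vdash\phi$. Over the set of triples $(i,a,b)$ with $mE(a)E(b)\leq\phi(i)$ we have
$$E(\cmb{p}ab)\vdash E(a)\wedge E(b)\vdash\phi(i).$$
These triples correspond bijectively to the pairs $(i,c)$ with $c\in(G\phi)_i$, so $LG\phi\vdash\phi$.

Thus $G$ is monotone and right adjoint to $L$. By \ref{basis} ii), every predicate of $P$ is isomorphic to some $LX$. Since $LGL\cong L$, we conclude that $LG\cong\mathrm{id}$.
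\end{proof}

\subsection{Universal filtered pcas}
We want elements of $A$ which can serve as names for arbitrary truth values. Fix a pca $A$ and a choice of $\cmb{k},\cmb{s}$. A {\em term\/} $t(v_1,\ldots,v_n)$ is built by application from variables among $v_1,\ldots,v_n$ and the constants $\cmb{K},\cmb{S}$. It can be evaluated in $A$, and it can also be read as a $\lambda$-term.

\begin{definition}\label{indep}\em
A family $(x_j)_{j\in J}$ in $A$ is {\em independent\/} if the following holds for all terms $t$ and all $j_1,\ldots,j_n,j\in J$, not necessarily distinct. If $t(x_{j_1},\ldots,x_{j_n})$ is defined and equal to $x_j$, then $t$ has a head normal form whose head variable is a free variable $v_i$ with $j_i=j$.
\end{definition}
The point is that head reduction computes $i$ from $t$ alone, without any need to compare the indices $j_1,\ldots,j_n$.

\begin{proposition}\label{embed}
Let $(x_j)_{j\in J}$ be independent, and let $J'\subseteq J$ with $|J'|=\nu$ and $|J-J'|=\kappa$. Let $A'$ be the closure of $\{\cmb{k},\cmb{s}\}\cup\{x_j\mid j\in J'\}$ under application. Then every tripos with a basis of type $(\kappa,\nu)$ is a subtripos of $\R(A,A')$.
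\end{proposition}
\begin{proof}
Let $[-,M]$ have a basis of this type, indexed by $W'\subseteq W$. Reindexing along a surjection $J\to W$ which maps $J'$ onto $W'$, we obtain a basis $(J,J',\tau)$.

For $b\in A$, let $C_b\subseteq M$ be the set of all elements
$$\cmb{p}\,\bar g\,[\tau(j_1),\ldots,\tau(j_n)],$$
formed in $M$, where $g$ is the G\"odel number of a pair $(t,n)$ such that $t(x_{j_1},\ldots,x_{j_n})$ is defined and equal to $b$. Let $E$ be the predicate $E(b)=\exists c{\in}C_b.c$ on $A$. It has three properties.

First, $E(a)$ is true for $a\in A'$. Indeed, $a$ is the value of a term with all $j_i$ in $J'$, so $C_a$ meets $M'$.

Second, $E$ satisfies (\ref{mult}). Suppose that $a$ and $b$ are values of $t(v_1,\ldots,v_n)$ and $t'(v_1,\ldots,v_{n'})$, and that $ab$ is defined. Then $ab$ is the value of
$$t(v_1,\ldots,v_n)\;t'(v_{n+1},\ldots,v_{n+n'})$$
at the concatenated list of arguments. The new G\"odel number depends recursively on the old ones. So there is a single $f\in M'$ such that, whenever $ab$ is defined, $c\in C_a$ and $c'\in C_b$, the element $fcc'$ lies below a member of $C_{ab}$. By the Frobenius law this gives (\ref{mult}).

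Third, $E(x_j)\eqv\tau(j)$ over $J$. The term $v_1$ gives $\tau(j)\vdash E(x_j)$. Conversely, consider the partial recursive function which sends the number of $(t,n)$ to the index $i$ of the head variable found by head reduction of $t$. Let $u\in M'$ apply this function to the first component of a pair, and then select the $i$-th entry of the second component. By independence, $uc\leq\tau(j)$ for all $j$ and all $c\in C_{x_j}$. Hence $E(x_j)\vdash\tau(j)$.

By the first and third properties, $(A,A',E)$ is a basis: replace each set $J_i\subseteq J$ in \ref{basis} ii) by $\{x_j\mid j\in J_i\}$. Now apply proposition~\ref{criterion}.
\end{proof}

\noindent For infinite $\kappa$, let $\Lambda_\kappa$ be the set of $\lambda$-terms with free variables in a fixed set of size $\kappa$, modulo $\beta\eta$-equality. It is a total, extensional combinatory algebra of cardinality $\kappa$.

\begin{lemma}\label{families}
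Each of the pcas $A=\Lambda_\kappa,\Pw,\K_1,\K_2$ has, for a suitable choice of $\cmb{k},\cmb{s}$, an independent family of cardinality $|A|$. In $\K_2$ (in $\Pw$) one can arrange that $\cmb{k},\cmb{s}$ and infinitely many members of the family are recursive (recursively enumerable).
\end{lemma}
\begin{proof}
{\sl The term model.} Take the $\kappa$ variables. If $t(x_{j_1},\ldots,x_{j_n})=x_j$, then the left side $\beta\eta$-reduces to $x_j$, by the Church-Rosser theorem. Identifying free variables creates no redexes, so $t$ reduces to some $v_i$ with $j_i=j$. Then $t$ has a $\beta$-normal form \cite[\S15.1]{Bar}. This normal form $\eta$-reduces to $v_i$, so its head variable is $v_i$.
\medskip

\noindent{\sl The graph model.} We use the standard coding, in which
$$xy=\{m\mid (n,m)\in x\text{ for some $n$ with }e_n\subseteq y\},\qquad e_0=\emptyset,\qquad (0,0)=0.$$
Let $\cmb{k},\cmb{s}$ be the interpretations of the usual $\lambda$-terms. By Hyland's approximation theorem, a term without head normal form denotes $\emptyset$ under every valuation \cite[\S19.1]{Bar}.

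For $j\subseteq\N-\{0\}$, let $x_j$ be the least set which contains $0$ and all $(n,0)$ with $n\in j$, and which is closed under $m\mapsto(0,m)$. These sets are nonempty and distinct, and $x_j$ is r.e.\ if $j$ is finite. Every element of $x_j$ is a pair $(n,m)$ with $m\in x_j$. Together with the closure property this gives $x_jy=x_j$ for all $y$.

If $t(x_{j_1},\ldots,x_{j_n})=x_j$, then $t$ has a head normal form $\lambda y_1\cdots y_r.zN_1\cdots N_q$, since $x_j\neq\emptyset$. Apply both sides of the equation to $r$ copies of $\emptyset$. The right side stays $x_j$. The left side becomes $\emptyset$ if $z$ is bound, and $x_{j_i}$ if $z=v_i$. So $z=v_i$ with $j_i=j$.
\medskip

\noindent{\sl Kleene's models.} We shall find $\cmb{k},\cmb{s}$, distinct elements $x_j$, and a natural number $\mu(a,b)$ for each defined application $ab$, such that:
\begin{itemize}
\item[a)] If $\cmb{s}abc$ is defined, then so are $ac$, $bc$ and $ac(bc)$, and the numbers $\mu(a,c)$, $\mu(b,c)$, $\mu(ac,bc)$ are smaller than $\mu(\cmb{s}ab,c)$.
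\item[b)] No application $x_jb$ is defined, and no $x_j$ has the form $\cmb{s}ab$.
\end{itemize}
Let us first see that this implies independence. Add a constant $j$ for each $x_j$, and define {\em values\/} by the grammar
$$V\;::=\;j\mid\cmb{K}\mid\cmb{K}V\mid\cmb{S}\mid\cmb{S}V\mid\cmb{S}VV.$$
Every value $V$ denotes an element $|V|$ of $A$. We claim that if $|V||V'|$ is defined, then $VV'$ weakly reduces to a value which denotes it. The proof is by induction on $\mu(|V|,|V'|)$. The case $V=j$ is excluded by b). If $V$ is $\cmb{K}$, $\cmb{S}$ or $\cmb{S}V_1$, then $VV'$ is a value. If $V=\cmb{K}V_1$, it reduces to $V_1$. If $V=\cmb{S}V_1V_2$, it reduces to $V_1V'(V_2V')$, and by a) we can use the induction hypothesis three times.

It follows that every closed term which is defined in $A$ reduces to a value with the same denotation. By b), the only value denoting $x_j$ is $j$. So if $t(x_{j_1},\ldots,x_{j_n})=x_j$, then $t(j_1,\ldots,j_n)$ reduces to $j$. The same steps reduce $t$ to some $v_i$ with $j_i=j$, as required.

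In $\K_1$, let $\mu(a,b)$ be the running time of Turing machine $a$ on input $b$. Let $\cmb{s}ab$ be the machine which, on input $c$, simulates the computations of $ac$, $bc$ and $ac(bc)$ step by step and then enters the halting state. Let the $x_j$ be infinitely many machines in which no instruction leads to the halting state. Then a) and b) hold.

In $\K_2$, recall that $\alpha\beta(n)+1$ is the first nonzero term of the sequence $\alpha([n,\beta(0),\ldots,\beta(N-1)])$, $N=0,1,\ldots$. Let $\mu(\alpha,\beta)$ be the $N$ at which this term occurs for $n=0$. Consider the oracle procedure which, on input $n$, computes $\alpha\gamma(l)$, $\beta\gamma(l)$ and $(\alpha\gamma)(\beta\gamma)(l)$ for all $l\leq n$, and outputs $y=(\alpha\gamma)(\beta\gamma)(n)$. Along the way it finds the three numbers mentioned in a). We put
$$(\cmb{s}\alpha\beta)([n,\gamma(0),\ldots,\gamma(N-1)])=y+1$$
if the procedure stops within $N$ steps, using only the listed values of $\gamma$, and $N$ exceeds those three numbers. All other values of $\cmb{s}\alpha\beta$ are $0$. This is a total recursive operation on $(\alpha,\beta)$, so it is given by a recursive $\cmb{s}$. This $\cmb{s}$ satisfies a) and the usual equation. Let $\cmb{k}$ be any recursive choice.

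For the $x_j$ take all functions $x$ which vanish on the sequences beginning with $0$ and have $x([1])=1$. There are continuum many, and infinitely many are recursive. Since $(\cmb{s}\alpha\beta)([1])=0$, they satisfy b).
\end{proof}

\begin{theorem}\label{main}
Let $\nu\leq\kappa$ be infinite cardinals. Let $A$ be $\Lambda_\kappa$; or $\K_1$, if $\kappa=\aleph_0$; or one of $\K_2$ and $\Pw$, if $\kappa=2^{\aleph_0}$. Then $A$ has a filter $A'$ of cardinality $\nu$ such that the following are equivalent for every tripos $P$:
\begin{enumerate}
\item $P$ has a basis of type $(\kappa,\nu)$.
\item $P$ is a subtripos of $\R(A,A')$.
\item $P$ is a subtripos of $\R(B,B')$ for some filtered opca with $|B|\leq\kappa$ and $|B'|\leq\nu$.
\end{enumerate}
If $\nu=\aleph_0$, the filter on $\K_2$ can be chosen to consist of recursive functions, and the one on $\Pw$ of r.e.\ sets.

In particular, every tripos is a subtripos of the relative realizability tripos of an unordered, total, extensional combinatory algebra.
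\end{theorem}
\begin{proof}
Split the family of lemma~\ref{families} into parts of sizes $\nu$ and $\kappa$, and let $A'$ be as in proposition~\ref{embed}. That proposition gives i) $\Rightarrow$ ii). The implication ii) $\Rightarrow$ iii) is trivial, and iii) $\Rightarrow$ i) follows from \ref{basislemma} ii) and iii). For the statement about $\nu=\aleph_0$, put only recursive (r.e.) elements in the first part. The last assertion follows by \ref{basislemma} i).
\end{proof}

\section{Krivine triposes and their toposes}
We need little about abstract Krivine structures. An aks has a set $\Lambda$ of terms, a subset $\cmb{QP}$ of quasi-proofs, a set $\Pi$ of stacks, a push operation $t.\pi$, and an orthogonality relation $\perp$ between terms and stacks. The truth values of its tripos are the sets $\alpha\subseteq\Pi$ with $\alpha=\alpha^{\perp\perp}$, and $\alpha$ is true if and only if $\alpha^\perp$ meets $\cmb{QP}$. The tripos is Boolean. We have $\phi\vdash\psi$ if and only if some $e\in\cmb{QP}$ satisfies $e\perp u.\pi$ for all $i$, all $u\in\phi(i)^\perp$ and all $\pi\in\psi(i)$ (see \cite{Str13}, in particular Lemma 5.5).

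For a filtered pca $(A,A')$ and $X,U\subseteq A$, let $X\to U$ be the set of those $a$ for which $ab\in U$ for all $b\in X$. The {\em Booleanization\/} $\B_U(A,A')$ is the subtripos of $\R(A,A')$ for which $GLX=(X\to U)\to U$.

\begin{theorem}[Van Oosten and Zou, 2.5 and 2.7]\label{voz}
If $U\cap A'=\emptyset$, there is an aks with $\Lambda=A$ and $\cmb{QP}=A'$ whose tripos is equivalent to $\B_U(A,A')$.
\end{theorem}

The following is the tripos version of \cite[A4.5.21]{Ele}, which plays the same role in \cite{vOZ}.

\begin{lemma}\label{boolean}
Every nondegenerate Boolean subtripos of $\R(A,A')$ is equivalent to $\B_U(A,A')$ for some $U\subseteq A-A'$.
\end{lemma}
\begin{proof}
Put $U=G\bot$. By nondegeneracy $U$ is not true, so it misses $A'$. By (\ref{frob}) we have $X\to U\eqv G(\neg LX)$, and hence $L(X\to U)\eqv\neg LX$. Using (\ref{frob}) again, $(X\to U)\to U\eqv G(\neg\neg LX)\eqv GLX$.
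\end{proof}

\begin{theorem}\label{krivine}
Let $\kappa,\nu$ and $(A,A')$ be as in theorem~\ref{main}. For a nondegenerate tripos $P$, the following are equivalent:
\begin{enumerate}
\item $P$ is equivalent to the tripos of an aks with at most $\kappa$ terms and at most $\nu$ quasi-proofs.
\item $P$ is Boolean and has a basis of type $(\kappa,\nu)$.
\item $P$ is equivalent to $\B_U(A,A')$ for some $U\subseteq A-A'$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{main} and lemma~\ref{boolean} give ii) $\Rightarrow$ iii), and theorem~\ref{voz} gives iii) $\Rightarrow$ i).

For i) $\Rightarrow$ ii) we show that $(\Lambda,\cmb{QP},\tau)$ is a basis, where $\tau(t)=\{t\}^\perp$. Since $t\in\tau(t)^\perp$, $\tau(t)$ is true for $t\in\cmb{QP}$. Given $\phi$, put $W_i=\phi(i)^\perp$. This meets $\cmb{QP}$ if $\phi(i)$ is true. Let $D=\{(i,t)\mid t\in W_i\}$. For $(i,t)\in D$ we have $\phi(i)\subseteq\tau(t)$, so a realizer of $\tau\vdash\tau$ realizes $\tau(t)\vdash\phi(i)$ over $D$. On the other hand, if $e$ realizes $\tau(t)\vdash\psi(i)$ over $D$, then it realizes $\phi\vdash\psi$, again because $t\in\tau(t)^\perp$. So $\phi(i)\eqv\exists t{\in}W_i.\tau(t)$.
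\end{proof}

\noindent For instance, every countable aks is represented by a set of natural numbers, with $\K_1$ and one fixed filter as realizers.

\subsection{When is the topos a Grothendieck topos?}
A tripos is {\em localic\/} if it is equivalent to $I\mapsto H^I$ for a complete Heyting algebra $H$. Hofstra \cite[7.9]{Hof} characterized this by the existence of a least designated truth value. We obtain such a least element from a single coproduct in the topos, by a diagonal argument.

\begin{theorem}\label{groth}
For a tripos $P$ with basis $(W,W',\tau)$, the following are equivalent:
\begin{enumerate}
\item $P$ is localic.
\item $\Set[P]$ is a Grothendieck topos.
\item The coproduct $\coprod_{w\in W'}1$ exists in $\Set[P]$.
\item Every pointwise true predicate of $P$ is true.
\end{enumerate}
\end{theorem}
\begin{proof}
The topos of $I\mapsto H^I$ is the topos of sheaves on $H$, so i) $\Rightarrow$ ii) $\Rightarrow$ iii). For the rest, assume $P=[-,M]$.

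Suppose iii) holds. The constant objects functor $\Delta:\Set\to\Set[P]$ preserves $1$, and $P(I)\simeq\mathrm{Sub}(\Delta I)$ naturally in $I$. The pointwise true predicates on $W'$ therefore correspond to the subobjects of $\Delta W'$ through which all the maps $\Delta(w):1\to\Delta W'$ factor. The image of $\coprod_{w\in W'}1\to\Delta W'$ is the least of these. So there is $\sigma:W'\to M'$ such that $\sigma\vdash\phi$ for every $\phi:W'\to M'$.

Take $m$ as in \ref{basislemma} iv), and put $s_w=m\tau(w)\sigma(w)\in M'$ for $w\in W'$. We claim that some $s_w$ is the least element of $M'$. If not, choose for each $w$ an element $\phi(w)\in M'$ with $s_w\not\leq\phi(w)$. Let $e\in M'$ realize $\sigma\vdash\phi$, and choose $w\in W'$ with $m\tau(w)\leq e$. Then
$$s_w\leq e\sigma(w)\leq\phi(w),$$
a contradiction. So $M'$ has a least element. It is a lower bound for the values of any pointwise true predicate, which proves iv).

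Suppose iv) holds, and let $H$ be the poset reflection of $P(1)$. Applying iv) to $\phi\to\psi$ shows that the natural map $P(I)\to H^I$ reflects the order. It is surjective, since predicates are arbitrary functions into $M$. So it is an equivalence, and existential quantification shows that $H$ is complete.
\end{proof}

\begin{corollary}\label{hjp}
If $\Set[P]$ and $\Set[Q]$ are equivalent Grothendieck toposes, then $P$ and $Q$ are equivalent triposes.
\end{corollary}
\begin{proof}
Both are equivalent to $I\mapsto H^I$, with $H$ the lattice of subobjects of $1$.
\end{proof}

\noindent This answers the question of \cite[p.~228]{HJP}. The generic predicate is needed, as the examples in \cite{FS} show. We do not settle the wider question of \cite{FS}, in which the topos is arbitrary.

\begin{corollary}\label{uniform}
Let $(A,A')$ be a filtered pca and $U\subseteq A$. Put
$$\widehat U=\{a\in A\mid ba\in U\text{ for some }b\in A'\}.$$
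The topos of $\B_U(A,A')$ is a Grothendieck topos if and only if some $e\in A'$ satisfies $ea\in U$ for all $a\in\widehat U$. If there is no such $e$, the coproduct $\coprod_{a\in A'}1$ does not exist in it.
\end{corollary}
\begin{proof}
The condition on $e$ is that of \cite[2.10]{vOZ}; we check that it amounts to \ref{groth} iv). Up to isomorphism, the predicates of $\B_U(A,A')$ are the families $(X_i\to U)_i$. Such a family is true if one element of $A'$ lies in all its members. If it is pointwise true, then each $X_i$ is contained in $\widehat U$, so $e$ makes it true. Conversely, $(\{a\}\to U)_{a\in\widehat U}$ is pointwise true, and its truth yields $e$. By lemma~\ref{basislemma}, theorem~\ref{groth} applies with $W'=A'$.
\end{proof}

\subsection{Boolean subtoposes of the Kleene-Vesley topos}
Let $\Rec\subseteq\K_2$ be the filter of all recursive functions, and let $\KV_U$ be the topos of $\B_U(\K_2,\Rec)$. Now $\widehat U$ is the set of functions which compute a member of $U$. So corollary~\ref{uniform} asks whether $U$ and $\widehat U$ have the same Medvedev degree. Topological properties of Medvedev degrees are studied in \cite{LSS}, and the tool we use is the splitting tree familiar from Spector's construction of a minimal degree.

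We give $\K_2=\N^\N$ its usual topology. We write $\chi_\alpha\in2^\N$ for the characteristic function of the graph of $\alpha$, which is Turing equivalent to $\alpha$.

\begin{theorem}\label{kvchar}
Let $U$ be a nonempty set of nonrecursive functions. Then $\KV_U$ is a Grothendieck topos if and only if there is a recursive injection $h:2^\N\to\N^\N$ such that for all $x\in2^\N$:
$$h(x)\equiv_Tx,\qquad\text{and}\qquad h(x)\in U\Leftrightarrow x\in\widehat U.$$
\end{theorem}
\begin{proof}
Given $h$, the recursive operation $\alpha\mapsto h(\chi_\alpha)$ maps $\widehat U$ into $U$, and corollary~\ref{uniform} applies.

Conversely, let $e\in\Rec$ map $\widehat U$ into $U$. For a finite sequence $\sigma$, let $e[\sigma]$ be the longest initial segment of the output of $e$, of length at most $|\sigma|$, that is obtained from the input segment $\sigma$. It is recursive and monotone in $\sigma$.

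Every $\sigma$ has two extensions with incompatible outputs. Suppose not. Since $\widehat U$ is nonempty and closed under finite changes, some $\alpha\in\widehat U$ extends $\sigma$. We could then compute $e\alpha(n)$ by searching for any $\sigma'\supseteq\sigma$ with $|e[\sigma']|>n$. So $e\alpha\in U$ would be recursive.

By searching we get a recursive map $T$ from binary strings to finite sequences such that $T(\rho0)$ and $T(\rho1)$ extend $T(\rho)$ and have incompatible outputs. Then $T(\rho0)$ and $T(\rho1)$ are incompatible too, and both outputs properly extend $e[T(\rho)]$. Put
$$g(x)=\bigcup_nT(x{\upharpoonright}n),\qquad h(x)=\bigcup_ne[T(x{\upharpoonright}n)]=e\,g(x).$$
These are recursive injections $2^\N\to\N^\N$. By following the splittings, one computes $x$ from either of $g(x)$ and $h(x)$. If $x\in\widehat U$, then $g(x)\in\widehat U$ and so $h(x)\in U$. If $h(x)\in U$, then $x\in\widehat U$ because $x$ computes $h(x)$.
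\end{proof}

\begin{theorem}\label{kvtop}
Let $U$ be a nonempty set of nonrecursive functions which satisfies one of the following conditions:
\begin{enumerate}
\item No relatively closed subset of $U$ is homeomorphic to $\N^\N$.
\item $U$ is contained in an $F_\sigma$ set without recursive elements.
\item The set of Turing degrees of members of $U$ is not upwards closed.
\end{enumerate}
Then $\coprod_{n\in\N}1$ does not exist in $\KV_U$, so $\KV_U$ is not a Grothendieck topos.

Condition i) is optimal: every subspace $X$ of $\N^\N$ which fails it is homeomorphic to a set $U$ of nonrecursive functions for which $\KV_U$ is localic.
\end{theorem}
\begin{proof}
Suppose the coproduct exists. Since $\Rec$ is countably infinite, corollary~\ref{uniform} and theorem~\ref{kvchar} provide a map $h$. Its existence refutes iii).

Fix $y\in\widehat U\cap2^\N$. For $x\in2^\N$, let $d(x)$ result from $x$ by inserting $y(n)$ directly after the $n$-th occurrence of $1$, counting from $n=0$. Then $d$ is a continuous injection. Let $Y$ be the set of $x$ with infinitely many ones. If $x\in Y$, then $d(x)$ computes $y$, so $hd(x)\in U$. If $x\notin Y$, then $hd(x)$ is recursive. The set $Y$ is homeomorphic to $\N^\N$, and $hd$ is a homeomorphism onto a compact set which meets $U$ in $hd(Y)$. This refutes i). An $F_\sigma$ set as in ii) would have inverse image $Y$ under $hd$, but $Y$ is not $F_\sigma$, by the Baire category theorem.

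For the last statement, let $C\subseteq X$ be relatively closed and homeomorphic to $\N^\N$. By the Alexandrov-Urysohn theorem \cite[7.7]{Kec} there is a homeomorphism $\theta:C\to2^\N-\Rec$. For each finite sequence $\sigma$ with an extension in $C$, fix such an extension $c_\sigma$. For $x\in X-C$, let $\sigma_x$ be the longest initial segment of $x$ with an extension in $C$, and put
$$r(x)=c_{\sigma_x},\qquad k(x)=0^{|\sigma_x|}\,1\,x\quad\text{(concatenation)}.$$
For $x\in C$ put $r(x)=x$ and $k(x)=0^\infty$. Both maps are continuous, since $\sigma_x$ is locally constant on $X-C$ and its length tends to infinity as $x$ approaches a point of $C$.

Conversely, $x$ depends continuously on the pair $(r(x),k(x))$. Indeed, if $k(x)$ begins with $n$ zeros, then $x$ and $r(x)$ agree in the first $n$ places; otherwise $x$ is what follows the first $1$ in $k(x)$. So $x\mapsto\theta(r(x))\oplus k(x)$ is a homeomorphism of $X$ onto a set $U$ of nonrecursive functions. The recursive operation $\alpha\mapsto\chi_\alpha\oplus0^\infty$ sends every nonrecursive function into $U$. Hence $\KV_U$ is localic, by \ref{uniform} and \ref{groth}.
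\end{proof}

\noindent Condition i) covers the discrete sets of \cite{vOZ}, as well as all sets of cardinality less than $2^{\aleph_0}$. The Martin-L\"of random sequences satisfy ii), and the functions of minimal degree satisfy iii).

Our last result shows that the Kleene-Vesley tripos cannot take the place of $\R(\K_2,A')$ in theorems~\ref{main} and~\ref{krivine}, and that adding oracles to its filter does not help.

\begin{theorem}\label{notkv}
There is an aks with countably many terms whose tripos is not a subtripos of $\R(\K_2,F)$ for any filter $F\supseteq\Rec$.
\end{theorem}
\begin{proof}
We first describe a property of triposes which is invariant under equivalence. Let $\mathrm{Nat}$ be the least predicate on $\N$ such that $\mathrm{Nat}(0)$ is true and $\mathrm{Nat}(n)\vdash\mathrm{Nat}(n+1)$ over $\N$. Let $\mathrm{Bit}$ be the least pointwise true predicate on $\{0,1\}$. In $\R(A,A')$, for a pca $A$, these are $n\mapsto\{\bar n\}$ and $i\mapsto\{\cmb{t}_i\}$, where $\cmb{t}_i\in A'$ satisfies $\cmb{t}_iy_0y_1=y_i$. In a subtripos they are the images of these under $L$, because $L\dashv G$ and both maps preserve the closure conditions.

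Let $Z=2^\N-\Rec$. The property is
$$(\ast)\qquad\forall n(\mathrm{Nat}(n)\to\mathrm{Bit}(x(n)))\vdash\bot\quad\text{over }x\in Z.$$
To read it in $\B_U(A,A')$, apply $G$ and use (\ref{frob}). It then says that some $r\in A'$ satisfies $rw\in U$ for all $x\in Z$ and all $w$ in the set
$$T_x=\{w\in A\mid w\bar n\in(\{\cmb{t}_{x(n)}\}\to U)\to U\text{ for all }n\}.$$

\noindent{\sl Claim 1.} No nondegenerate Boolean subtripos of $\R(\K_2,F)$ satisfies $(\ast)$.

By lemma~\ref{boolean}, such a subtripos is $\B_U(\K_2,F)$ with $U\cap F=\emptyset$. Suppose $r\in F$ witnesses $(\ast)$. Taking the numerals and the $\cmb{t}_i$ recursive, we have a recursive $q$ such that $qx\in T_x$ for all $x\in2^\N$: let $qx\bar n$ represent $\beta\mapsto\beta\cmb{t}_{x(n)}$. Then $r(q\chi_\alpha)\in U$ for every nonrecursive $\alpha$. Since $F$ misses $U$, it contains no such $\alpha$, so $F=\Rec$. Hence $\widehat U$ consists of nonrecursive functions, and the condition of corollary~\ref{uniform} holds. By theorem~\ref{groth}, $\mathrm{Bit}$ is true. Now $(\ast)$ makes $\bot$ true, a contradiction.
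\medskip

\noindent Next let $A$ consist of the $\lambda$-terms with no free variable other than $c$, modulo $\beta$-equality. Let $A'$ be given by the closed terms, and $U$ by the terms which have a head normal form with head variable $c$. Then $U\cap A'=\emptyset$. So $\B_U(A,A')$ is nondegenerate, and by theorem~\ref{voz} it is the tripos of an aks with countably many terms.
\medskip

\noindent{\sl Claim 2.} This tripos satisfies $(\ast)$.

Write $\langle u_0,u_1\rangle$ for $\lambda z.zu_0u_1$. If $u_i\in U$, then $\langle u_0,u_1\rangle\in\{\cmb{t}_i\}\to U$. Let $x\in Z$ and $w\in T_x$. With fresh variables $d_0,d_1$, put $H_n=w\bar n\langle d_0,d_1\rangle$.

If we substitute $c$ for $d_{x(n)}$ and $(\lambda y.yy)(\lambda y.yy)$ for $d_{1-x(n)}$, then $H_n$ becomes an element of $U$. Hence $H_n$ has a head normal form, and its head variable can only be $c$ or $d_{x(n)}$. If it were $d_{x(n)}$ for every $n$, head reduction would compute $x$. So for some $n_0$ the head variable of $H_{n_0}$ is $c$.

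By the fixed point theorem there is a closed term $\ell$, independent of $x$ and $w$, such that for all $n$
$$\ell w\bar n\;=\;w\bar n\,\langle\ell w\overline{n+1},\ell w\overline{n+1}\rangle.$$
The term $\ell w\overline{n_0}$ equals the result of substituting for $d_0,d_1$ in $H_{n_0}$, so it lies in $U$. Since $w\in T_x$, $\ell w\overline{n+1}\in U$ implies $\ell w\bar n\in U$. Descending from $n_0$ we find $\ell w\bar0\in U$. So $r=\lambda w.\ell w\bar0$ witnesses $(\ast)$.

The two claims prove the theorem.
\end{proof}

\end{document}
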